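\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\bl}{\bar{\lambda}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title[Row and column removal]
{Irreducible Specht modules split off by row and column removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hemmer proved that in odd characteristic every irreducible Specht module
$S^\lambda$ is a signed Young module. We give a short proof which uses
neither Rouquier blocks nor the classification of irreducible Specht
modules. Apart from textbook facts it needs only James' regularization
theorem. It also exhibits a signed permutation module having $S^\lambda$
as a summand, found by repeatedly deleting the longer of the first row and
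the first column of $\lambda$.
\end{abstract}
\maketitle

\section{Introduction}

In 2006 Hemmer \cite{Hemmer} showed that an irreducible Specht module for
the symmetric group $\Sigma_d$ in characteristic $p\geq 3$ is one of
Donkin's signed Young modules \cite{Donkin}. The argument rests on Fayers'
work \cite{FayersIrr} completing the classification of these Specht
modules. It moves the problem to a Rouquier block, with the help of an
$\operatorname{Ext}^1$ vanishing result, and solves it there using the
abacus, the Littlewood--Richardson rule and ladders. Danz and Lim \cite{DL}
later found the labels of the resulting signed Young modules, again by way
of Rouquier blocks. We know of no earlier proof that avoids these blocks.

We will prove the theorem without finding out which Specht modules are
irreducible. Suppose $S^\lambda$ is. In Section 2 we show that if
$p$-regularization does not lengthen the first row of $\lambda$, then
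deleting that row leaves an irreducible Specht module, from which
$S^\lambda$ is recovered as a summand of an induced module. In Section 3 we
show that this hypothesis holds for $\lambda$ or for its conjugate. The
theorem follows by induction on $d$.

Throughout, $k$ is any field of characteristic $p\geq 3$ and modules are
finite-dimensional. Our notation is that of \cite{Jamesbook}. A partition
$\lambda\vdash d$ has Young diagram $[\lambda]$ and conjugate $\lambda'$,
and we put $\bl=(\lambda_2,\lambda_3,\ldots)$. The permutation module
$M^\lambda$ has the $\lambda$-tabloids $\{t\}$ as a basis, and the Specht
module $S^\lambda\subseteq M^\lambda$ is spanned by the polytabloids
$e_t=\sum_\sigma \sgn(\sigma)\{\sigma t\}$, where $\sigma$ runs over the
column stabilizer of the tableau $t$. For $d=0$ both modules are $k$.

For partitions $\alpha$ and $\beta$ with $|\alpha|+|\beta|=d$, the
\emph{signed permutation module} is
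$$M(\alpha\mid\beta)=\ind_{\Sigma_\alpha\times\Sigma_\beta}^{\Sigma_d}
(k\boxtimes\sgn).$$
A \emph{signed Young module} is an indecomposable summand of some
$M(\alpha\mid\beta)$. It is clear from the definition that
\begin{equation}\label{twist}
M(\alpha\mid\beta)\otimes\sgn\cong M(\beta\mid\alpha).
\end{equation}
We need three standard facts.

\begin{prop}[{\cite[11.5, 12.1, 8.15]{Jamesbook}}]\label{basic}
\begin{itemize}
\item[]
\item[(i)] The irreducible $k\Sigma_d$ modules are the heads $D^\nu$ of the
$S^\nu$ with $\nu\vdash d$ $p$-regular. They are self-dual and pairwise
nonisomorphic.
\item[(ii)] If $D^\nu$ is a composition factor of $M^\mu$, then $\nu$
dominates $\mu$. In particular $\nu_1\geq\mu_1$.
\item[(iii)] $S^\lambda\otimes\sgn\cong(S^{\lambda'})^*$.
\end{itemize}
\end{prop}

By (i) and (iii), $S^\lambda\otimes\sgn$ and $S^{\lambda'}$ have the same
composition factors. So if $S^\lambda$ is irreducible then so is
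$S^{\lambda'}$, and
\begin{equation}\label{conj}
S^{\lambda'}\cong S^\lambda\otimes\sgn.
\end{equation}

\section{Row removal}

Removal of the first row goes back to James' work on decomposition numbers
\cite{JamesIII}. Hemmer \cite{HemmerFixed} studied it through the functor
of $\Sigma_a$-fixed points, and showed that this functor deletes the first
row from a dual Specht module whose first row has length $a$. We use the
same functor, and prove what we need about it directly.

Fix $1\leq a\leq d$ and let $A=\{1,\ldots,a\}$. For
$C\subseteq\{1,\ldots,d\}$ let $\Sigma_C$ be the group of permutations of
$C$, and let $\Sigma_{d-a}$ denote the group of permutations of the
complement of $A$. If $V$ is a $k\Sigma_d$ module, its fixed point space
$V^{\Sigma_A}$ is a $k\Sigma_{d-a}$ module. If $X$ is a $k\Sigma_{d-a}$
module, we write
$$I(X)=\ind_{\Sigma_A\times\Sigma_{d-a}}^{\Sigma_d}(k\boxtimes X).$$

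\begin{lemma}\label{fixed}
Let $N=I(X)$ and $U=\sum_{|C|>a}N^{\Sigma_C}$. Then
$N^{\Sigma_A}\subseteq(1\otimes X)+U$.
\end{lemma}

\begin{proof}
We have $N=\bigoplus_B N_B$, where $B$ runs over the $a$-element subsets of
$\{1,\ldots,d\}$ and $N_{gA}=g\otimes X$. Thus $gN_B=N_{gB}$, and
$\Sigma_B$ acts trivially on $N_B$. Write $v_B$ for the component of
$v\in N$ in $N_B$. For $C\supseteq A$ put
$$N[C]=\bigoplus_{B\,:\,A\cup B=C}N_B.$$
The sets $B$ in this sum, if there are any, form a single $\Sigma_A$-orbit.
So $N$ is the direct sum of the $\Sigma_A$-stable subspaces $N[C]$, and it
suffices to treat a nonzero $\Sigma_A$-fixed vector $v\in N[C]$. We use
induction on $|C|$. If $C=A$ then $v\in 1\otimes X$.

Let $|C|>a$ and choose $B$ with $A\cup B=C$. The stabilizer of $B$ in
$\Sigma_C$ is $H=\Sigma_B\times\Sigma_{C\setminus B}$. The first factor
acts trivially on $N_B$. The second lies in $\Sigma_A$, so it fixes $v$ and
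hence $v_B$. Therefore
$$u=\sum_{gH\in\Sigma_C/H}g\,v_B$$
is well defined and fixed by $\Sigma_C$, so $u\in U$. Now $u$ and $v$ are
both fixed by $\Sigma_A$, and $u_B=v_B$. They therefore agree on the whole
$\Sigma_A$-orbit of $B$, that is, they have the same component in $N[C]$.
Hence $v-u$ is a sum of $\Sigma_A$-fixed vectors from spaces $N[C']$ with
$C'\subsetneq C$, and it lies in $(1\otimes X)+U$ by induction.
\end{proof}

\begin{prop}\label{split}
Let $D=D^\nu$ with $\nu_1=a$, and suppose $D^{\Sigma_A}\neq0$. Then
$D^{\Sigma_A}$ is an irreducible $k\Sigma_{d-a}$ module, and $D$ is a
direct summand of $I(D^{\Sigma_A})$.
\end{prop}

\begin{proof}
Choose an irreducible submodule $X\subseteq D^{\Sigma_A}$, and let $N$ and
$U$ be as in Lemma \ref{fixed}. The map $\pi:N\to D$ given by
$g\otimes x\mapsto gx$ is nonzero, hence onto. Since $X$ is self-dual, so
is $N$. As $D$ is also self-dual, there is an embedding $\iota:D\to N$.

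The subspace $U$ is a submodule of $N$. It is a sum of quotients of the
modules $M^{(c,1^{d-c})}$ with $c>a$, because a vector fixed by $\Sigma_C$
generates such a quotient with $c=|C|$. By Prop.~\ref{basic}(ii), $D$ is
not a composition factor of $U$. Thus $\pi(U)=0$ and $\iota(D)\cap U=0$.

Let $0\neq v\in D^{\Sigma_A}$. By Lemma \ref{fixed},
$\iota(v)=1\otimes x+u$ with $x\in X$ and $u\in U$. Here $x\neq0$, since
$\iota(v)\notin U$, and $\pi\iota(v)=x$. So $\pi\iota$ maps $D^{\Sigma_A}$
injectively into $X$, which forces $D^{\Sigma_A}=X$. Moreover $\pi\iota$ is
a nonzero endomorphism of the irreducible module $D$. It is therefore
invertible, and $D$ is a direct summand of $N$.
\end{proof}

For Specht modules this gives the inductive step.

\begin{prop}\label{row}
Suppose $S^\lambda\cong D^\nu$ with $\lambda_1=\nu_1=a$. Then $S^{\bl}$ is
irreducible and $S^\lambda$ is a direct summand of $I(S^{\bl})$.
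\end{prop}

\begin{proof}
Define $\varphi:M^\lambda\to k\boxtimes M^{\bl}$ on tabloids by deleting
the first row if that row is $A$, and sending all other tabloids to zero.
This is a homomorphism of $\Sigma_A\times\Sigma_{d-a}$ modules. Let $t$ be
a tableau with first row $A$, and let $\bar t$ be the rest of $t$. A column
permutation of $t$ keeps $A$ in the first row only if it fixes $A$
pointwise, so $\varphi(e_t)=e_{\bar t}$. Hence $Y=\varphi(S^\lambda)$
contains $S^{\bl}$.

Put $D=S^\lambda$. Since $D$ is self-dual and $\Sigma_A$ acts trivially on
$Y$, dualizing the surjection $D\to Y$ embeds $Y^*\neq0$ in
$D^{\Sigma_A}$. By Prop.~\ref{split}, $D^{\Sigma_A}$ is irreducible. So $Y$
is irreducible and $D^{\Sigma_A}\cong Y^*\cong Y=S^{\bl}$. The second
assertion of Prop.~\ref{split} completes the proof.
\end{proof}

\section{Ladders}

To apply Prop.~\ref{row} we must know $\nu$, and this is supplied by a
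theorem of James. Put $q=p-1$. The \emph{$r$th ladder} consists of the
nodes $(i,j)$ with $i+q(j-1)=r$. Moving the nodes of $[\lambda]$ to the
highest positions in their ladders produces the \emph{$p$-regularization}
$\lambda^R$. It depends only on how many nodes $[\lambda]$ has in each
ladder. Nodes in the first row do not move, so
$(\lambda^R)_1\geq\lambda_1$.

\begin{prop}[{\cite[Thm.~A]{JamesII}}]\label{reg}
For every $\lambda\vdash d$, the regularization $\lambda^R$ is a
$p$-regular partition, and $D^{\lambda^R}$ is a composition factor of
$S^\lambda$.
\end{prop}

Ladders were used to study reducibility in \cite{FayersRed}, and they also
enter the last step of the proof in \cite{Hemmer}. Comparing the
regularizations of $\lambda$ and $\lambda'$ is the subject of
\cite{FayersMull}, and sliding nodes down their ladders is studied in
\cite{Berg}. We need just one explicit slide. It amounts to permuting the
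numbers $\lambda'_j+q(j-1)$, a device which for $q=1$ is familiar from the
theory of rook equivalence \cite{FS}.

\begin{lemma}\label{slide}
If $(\lambda^R)_1>\lambda_1$, then there is $\mu\vdash d$ with
$\mu^R=\lambda^R$ and $\mu'_1>(\lambda^R)_1$.
\end{lemma}

\begin{proof}
Put $a=\lambda_1$ and $c=(\lambda^R)_1$, so that $c>a\geq1$. Let $T$ be the
largest number of a ladder meeting $[\lambda]$. Then
$T=\lambda'_m+q(m-1)$ for some $m\leq a$. The ladder through $(1,c)$ meets
$[\lambda]$, so $T\geq1+q(c-1)$. Since $q\geq2$, this gives
\begin{equation}\label{odd}
T>qa\qquad\text{and}\qquad T\geq 2c-1>c.
\end{equation}
We have $\lambda'_{m+1}+qm\leq T$. For $m<a$ this is the maximality of $T$,
and for $m=a$ it follows from (\ref{odd}). In other words
$\lambda'_{m+1}\leq\lambda'_m-q$. As also $T\geq\lambda'_1$, the sequence
$$\mu'=(T,\ \lambda'_1-q,\ \ldots,\ \lambda'_{m-1}-q,\
\lambda'_{m+1},\ \ldots,\ \lambda'_a)$$
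is weakly decreasing and nonnegative. It defines a partition $\mu$ with
$\mu'_1=T>c$.

It remains to obtain $[\mu]$ from $[\lambda]$ by moving nodes within
ladders. The top $q$ nodes of each of the columns $1,\ldots,m-1$, together
with all of column $m$, occupy the ladders $1,\ldots,T$ once each. Slide
them to the first column. For $j<m$, move every other node $(i,j)$ of
column $j$ to $(i-q,j+1)$, which is in the same ladder. Leave the columns
beyond the $m$th alone. The result is $[\mu]$, so $\mu^R=\lambda^R$.
\end{proof}

For instance, if $p=3$ and $\lambda=(3^3)$, then $\lambda^R=(4,3,2)$,
$T=7$ and $\mu=(3,1^6)$.

\begin{prop}\label{either}
If $S^\lambda$ is irreducible and $\lambda_1\geq\lambda'_1$, then
$(\lambda^R)_1=\lambda_1$.
\end{prop}

\begin{proof}
We first show that for every irreducible $S^\lambda$,
\begin{equation}\label{imp}
(\lambda^R)_1>\lambda_1\quad\Longrightarrow\quad
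((\lambda')^R)_1>(\lambda^R)_1.
\end{equation}
Take $\mu$ from Lemma \ref{slide}. By Prop.~\ref{reg},
$S^\lambda\cong D^{\lambda^R}=D^{\mu^R}$ is a composition factor of
$S^\mu$. Tensoring with $\sgn$ shows that
$S^{\lambda'}\cong D^{(\lambda')^R}$ is a composition factor of
$S^{\mu'}\subseteq M^{\mu'}$. Prop.~\ref{basic}(ii) now gives
$((\lambda')^R)_1\geq\mu'_1>(\lambda^R)_1$, proving (\ref{imp}).

Suppose $(\lambda^R)_1>\lambda_1\geq\lambda'_1$. By (\ref{imp}),
$((\lambda')^R)_1>(\lambda^R)_1>\lambda'_1$. So (\ref{imp}) applies to the
irreducible module $S^{\lambda'}$ as well, and yields
$(\lambda^R)_1>((\lambda')^R)_1$. This is a contradiction.
\end{proof}

\section{Main Theorem}

Starting from $[\lambda]$, delete the first row or the first column,
whichever is longer, choosing either if they are equally long. Repeat with
the remaining diagram until nothing is left. The lengths of the deleted
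rows form a partition $\alpha$, and those of the deleted columns form a
partition $\beta$. Call any pair $(\alpha\mid\beta)$ obtained this way a
\emph{peeling} of $\lambda$.

\begin{theorem}\label{main}
Let $p\geq3$, let $S^\lambda$ be irreducible, and let $(\alpha\mid\beta)$
be a peeling of $\lambda$. Then $S^\lambda$ is a direct summand of
$M(\alpha\mid\beta)$. In particular, every irreducible Specht module is a
signed Young module.
\end{theorem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Transposing every
step shows that $(\beta\mid\alpha)$ is a peeling of $\lambda'$. By
(\ref{twist}) and (\ref{conj}) we may replace $(\lambda,\alpha,\beta)$ by
$(\lambda',\beta,\alpha)$, so we may assume that the first step deletes a
row. Then $\alpha_1=\lambda_1\geq\lambda'_1$, and $(\bar\alpha\mid\beta)$
is a peeling of $\bl$.

Props.~\ref{reg} and \ref{either} give $S^\lambda\cong D^{\lambda^R}$ and
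$(\lambda^R)_1=\lambda_1$. By Prop.~\ref{row} with $a=\lambda_1$, the
module $S^{\bl}$ is irreducible and $S^\lambda$ is a summand of
$I(S^{\bl})$. By induction $S^{\bl}$ is a summand of
$M(\bar\alpha\mid\beta)$. Hence $S^\lambda$ is a summand of
$I(M(\bar\alpha\mid\beta))\cong M(\alpha\mid\beta)$.
\end{proof}

\section{Final Remarks}

The assumption that $p$ is odd entered only through the inequality
$T\geq2c-1$ in (\ref{odd}). When $p=2$ the partition $(2,2)$ is
self-conjugate, labels an irreducible Specht module, and has regularization
$(3,1)$, so Prop.~\ref{either} fails. This is the partition given in
\cite{Hemmer} as a counterexample to the theorem in characteristic two.

As an example of Theorem \ref{main}, take $p=3$ and
$\lambda=(9,4,2^2,1^5)$. This partition is neither $3$-regular nor
$3$-restricted, and $S^\lambda$ is irreducible by the criterion of
\cite{FayersIrr}. One peeling is
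$$(9,4,2^2,1^5)\to(4,2^2,1^5)\to(3,1^2)\to(1^2)\to\emptyset,$$
in which rows and columns are deleted alternately. So $S^\lambda$ is a
direct summand of $M((9,3)\mid(8,2))$.

A peeling is in general not the label of $S^\lambda$ in Donkin's
parameterization, and we have not reproved the formula of Danz and Lim
\cite{DL} for that label. It would be interesting to know whether their
formula can also be obtained by removing one row or column at a time.

\end{document}
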